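\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{{\mathcal O}_C}
\newcommand\cQ{\mathcal Q}
\newcommand\rk{\operatorname{rk}}
\newcommand\ex{\operatorname{ex}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Coherent systems of type $(n,d,n+1)$]{Coherent systems of type $(n,d,n+1)$ on every curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic problem of higher rank Brill--Noether theory is to decide for which $n$ and $d$ a curve carries a semistable bundle of rank $n$ and degree $d$ with more than $n$ sections. The answer was known for Petri curves and in small slope.

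We solve this problem for every smooth complex projective curve of genus at least two. Such a bundle exists if and only if $d/n\ge d_a/a$ for some $a\le n$, where $(d_a)$ is the gonality sequence. We also determine for which $\alpha>0$ there is an $\alpha$-semistable coherent system of type $(n,d,n+1)$. We do the same for $\alpha$-stable systems, apart from at most one explicit value of $\alpha$. The bundles are general elementary transformations of the sum of a dual span and a trivial bundle.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$. A \emph{coherent system} of type $(n,d,k)$ on $C$ is a pair $(E,V)$, where $E$ is a vector bundle of rank $n$ and degree $d$, and $V\subset H^0(E)$ is a subspace of dimension $k$. The existence problem of higher rank Brill--Noether theory asks for the types for which $E$ can be chosen semistable. Its companion asks for the types and the parameters $\alpha>0$ for which $(E,V)$ can be chosen $\alpha$-semistable or $\alpha$-stable; see the survey \cite{Newstead}.

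For $k\le n$, the answer to the first question depends only on the genus. The geometry of $C$ enters at $k=n+1$. This case is well understood on Petri curves, but on special curves only partial results were available; see Section~\ref{work}. In this paper we treat it on every curve. The answer is expressed through the \emph{gonality sequence}
\[
d_a:=\min\{\deg L : L\in\operatorname{Pic}(C),\ h^0(L)\ge a+1\}\qquad(a\ge1).
\]
On a special curve, the ratios $d_a/a$ need not be monotone. We set
\[
\delta_n:=\min_{1\le a\le n}\frac{d_a}{a}.
\]

\begin{Thm}\label{thm-bundles}
Let $n\ge1$ and $d\in\mathbb Z$. There is a semistable bundle $E$ on $C$ of rank $n$ and degree $d$ with $h^0(E)\ge n+1$ if and only if
\[
\frac dn\ge\delta_n .
\]
If moreover $d/n\notin\{\delta_1,\dots,\delta_{n-1}\}$, then $E$ can be chosen stable.
\end{Thm}

The corresponding statement for coherent systems involves one further number. For $n\ge2$, put
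\[
\alpha_*:=\max_{1\le a<n}\frac{ad-nd_a}{n-a}.
\]

\begin{Thm}\label{thm-systems}
Let $n\ge2$, $d\in\mathbb Z$ and $\alpha>0$, and consider coherent systems of type $(n,d,n+1)$ on $C$.
\begin{enumerate}
\item[(a)] Suppose $d<d_n$. An $\alpha$-semistable system exists if and only if $\alpha\le\alpha_*$. An $\alpha$-stable system exists if and only if $\alpha<\alpha_*$.
\item[(b)] Suppose $d\ge d_n$. An $\alpha$-semistable system always exists. An $\alpha$-stable system exists, except possibly in the following two cases:
\begin{enumerate}
\item[(i)] $d=d_n$ and $\alpha=\alpha_*$;
\item[(ii)] $d=nd_1+1$ and $\alpha=\frac1{n-1}$, where $n=2$ or $C$ is hyperelliptic.
\end{enumerate}
\end{enumerate}
\end{Thm}

Thus the semistable problem is settled in all cases, and the stable problem outside a short list. For case~(i), Proposition~\ref{prop-boundary} gives a necessary and sufficient condition in terms of line bundles. We do not give a criterion in case~(ii), nor for stable bundles of the slopes $\delta_1,\dots,\delta_{n-1}$. Both outcomes occur in each of these two situations; see Remarks~\ref{rem-slope-two} and~\ref{rem-exception}.

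The theorems become explicit whenever the gonality sequence is known. This is so, for instance, for a general curve of any given gonality \cite{JR}. For plane curves we obtain the following.

\begin{Cor}\label{cor-plane}
Let $C$ be any smooth plane curve of degree $e$, and let $3\le n<g$. Write $n=\frac{j(j+3)}2-i$ with $0\le i\le j$. Then $C$ carries a semistable bundle of rank $n$ and degree $d$ with at least $n+1$ sections if and only if
\[
d\ \ge\ \min\Bigl\{\,je-i,\ \frac{2en}{j+2}\,\Bigr\}.
\]
\end{Cor}

For example, in rank three the condition is $d\ge 3e/2$, whereas a line bundle with four sections has degree at least $2e-2$.

\subsection{Strategy of the proof}
We describe the argument for bundles. The necessity of $d/n\ge\delta_n$ follows by taking the determinant of the subsheaf generated by the sections. For existence when $d/n>\delta_n$, let $b$ be the \emph{least} integer with $d_b/b<d/n$, and let $G$ be the dual span of a $g^b_{d_b}$. We take for $E$ a general elementary transformation of
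\[
G\oplus\cO^{\oplus(n-b)}
\]
of degree $d$.

By the minimality of $b$, the map from $G$ to a stable quotient of $E$ of slope less than $d/n$ is zero or injective. We therefore never have to describe the subbundles of $G$. It is enough to control subsheaves which embed in a trivial bundle.

Such a subsheaf can destabilize $E$ only if it passes through many of the centres of the transformation. Since the centres are general, it must then move in a large family. We bound the tangent space to this family by the inequality $h^0(F)\le\deg F$, which holds for every generated bundle $F$ without trivial summand. This inequality is valid on all curves of genus at least two, and it gives exactly the slope bound that we need.

\subsection{Related work}\label{work}
On every curve, the existence problem for bundles was solved in slope at most one by Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}, and in slope at most two by Mercat \cite{Mercat1,Mercat2}. For $n\ge g$ one has $\delta_n=1+g/n$, so the threshold in Theorem~\ref{thm-bundles} is Mercat's; the new range is $n<g$. Elementary transformations are a standard source of stable bundles with sections. Mercat used them in \cite{Mercat3} to extend the existence theorem of Teixidor i Bigas \cite{Teixidor}.

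Systems of type $(n,d,n+1)$ on general and Petri curves were studied by means of dual spans by Butler \cite{Butler}, by Bradlow, Garc\'ia-Prada, Mu\~noz and Newstead \cite{BGMN}, by Brambila-Paz \cite{BP}, and by Bhosle, Brambila-Paz and Newstead \cite{BBPN}. On these curves the relevant condition is $d\ge d_n$, which says that the Brill--Noether number is nonnegative.

Results on special curves are contained in \cite{BMNO} and \cite{BPO}. The closest to ours is due to Lange and Newstead \cite[\S4]{LN}. They assume that $d_a/a\ge d_n/n$ for all $a<n$, and show that the least degree of a semistable bundle of rank $n$ with $n+1$ sections is then $d_n$, and is attained by a dual span. Our proofs of necessity and of the semistability of extremal dual spans follow theirs. The new part is existence in all remaining ranks and degrees, and for all $\alpha$, with no hypothesis on the curve. This includes the range $n\delta_n\le d<d_n$, in which no dual span of rank $n$ is available.

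\section{Coherent systems and dual spans}

In this section we fix notation and recall the basic facts on stability and on generated bundles.

Fix a real number $\alpha\ge0$. For a coherent system $T=(E,V)$ with $E\neq0$, define its \emph{excess} and its \emph{slope} by
\[
\ex(T):=\dim V-\rk E,\qquad \nu(T):=\frac{\deg E+\alpha\ex(T)}{\rk E}.
\]
The usual $\alpha$-slope is $\nu(T)+\alpha$. A \emph{subsystem} of $T$ is a pair $(F,U)$, where $F\subset E$ is a subsheaf and $U\subset V\cap H^0(F)$. A subbundle $S\subset E$ determines the subsystem $T_S:=(S,V\cap H^0(S))$. It also determines the system formed by $E/S$ and the image of $V$ in $H^0(E/S)$. By a \emph{quotient} of $T$ we always mean a nonzero system of this form. Rank, degree and excess are additive.

We call $T$ \emph{stable} if $\nu(T_S)<\nu(T)$ for every nonzero proper subbundle $S$, and \emph{semistable} if the weak inequality holds. For $\alpha>0$ these are the usual notions of $\alpha$-stability and $\alpha$-semistability. For $\alpha=0$ they are the stability and semistability of $E$. We use the following standard facts.
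\begin{enumerate}
\item[(S1)] If $T$ is semistable, every nonzero subsystem $(F,U)$ has slope at most $\nu(T)$. If $T$ is stable and the slopes are equal, then $F=E$, and also $U=V$ when $\alpha>0$.
\item[(S2)] If $T$ is not stable, it has a stable quotient of smaller rank and of slope at most $\nu(T)$. If $T$ is not semistable, it has one of slope less than $\nu(T)$.
\item[(S3)] A direct sum of semistable systems of the same slope is semistable. For $\alpha>0$, the semistable systems of a fixed slope form, together with zero, an abelian category whose simple objects are the stable systems.
\end{enumerate}
For (S1), pass to the saturation of $F$. For (S2), take a quotient of least rank satisfying the required inequality. For (S3), see \cite{KN}.

We say that a line bundle $L$ \emph{computes} $d_a$ if $\deg L=d_a$ and $h^0(L)\ge a+1$. Subtracting a point shows that the gonality sequence is strictly increasing, and that such an $L$ is generated with $h^0(L)=a+1$. Clifford's theorem and Riemann--Roch give $d_a\ge\min\{2a,a+g\}$, and multiples of a pencil give $d_a\le ad_1$. In particular,
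\begin{equation}\label{eq-da}
d_a\ge a+1,\quad\text{with equality only if $a=1$ and $C$ is hyperelliptic.}
\end{equation}
We write
\[
\lambda_a:=\frac{d_a+\alpha}{a}>1,\qquad \delta_n(\alpha):=\min_{1\le a\le n}\lambda_a .
\]

Let $L$ be a line bundle generated by a subspace $H\subset H^0(L)$ of dimension $b+1\ge2$, and put $W=H^\vee$. The \emph{dual span} of $(L,H)$ is the system $(G,W)$ defined by
\begin{equation}\label{eq-dual}
0\longrightarrow L^{-1}\longrightarrow W\otimes\cO\longrightarrow G\longrightarrow0 .
\end{equation}
It has type $(b,\deg L,b+1)$, and $H^0(G^\vee)=0$. When $H=H^0(L)$, we call it the dual span of $L$.

The determinant argument in the next lemma is well known; compare \cite[\S4]{LN} and \cite[Lemma~4.4]{FNO}.

\begin{Lem}\label{lem-det}
Let $F$ be a bundle of rank $a\ge1$ with $H^0(F^\vee)=0$, generated by a subspace $U\subset H^0(F)$. Then $\dim U\ge a+1$. For a general subspace $U'\subset U$ of dimension $a+1$, the system $(F,U')$ is a dual span with $L=\det F$. Consequently $\deg F\ge d_a$, and
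\[
\nu(F,U)\ge\lambda_a .
\]
If equality holds, then $\deg F=d_a$, and also $\ex(F,U)=1$ when $\alpha>0$.
\end{Lem}

\begin{proof}
If $\dim U=a$, then $F$ is trivial, which is excluded. The subspaces of dimension $a+1$ which fail to generate $F$ at a given point have codimension at least two, so a general one $U'$ generates $F$. Dualizing its evaluation sequence gives
\[
0\longrightarrow F^\vee\longrightarrow U'^\vee\otimes\cO\longrightarrow\det F\longrightarrow0 .
\]
Since $H^0(F^\vee)=0$, the space $U'^\vee$ embeds in $H^0(\det F)$. All the assertions follow.
\end{proof}

Lemma~\ref{lem-det} applies to every quotient of a dual span. The quotients of excess one have the following description.

\begin{Lem}\label{lem-subseries}
Let $(G,W)$ be the dual span of $(L,H)$. The assignment $(Q,U)\mapsto U^\vee$ is a bijection from the quotients of $(G,W)$ of excess one to the subspaces of $H$ of dimension at least two. If $U^\vee$ generates $L(-D)\subset L$, then $\det Q\cong L(-D)$. If $U^\vee\subset U'^\vee$, then $G\to Q$ factors through the quotient corresponding to $U'^\vee$.
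\end{Lem}

\begin{proof}
Let $(Q,U)$ have excess one. The kernel of $U\otimes\cO\to Q$ is $(\det Q)^{-1}$, and the surjection $W\to U$ maps $L^{-1}$ into it. Dually, the nonzero map $U^\vee\otimes\cO\to L$ factors through the surjection onto $\det Q$. Thus $U^\vee$ generates a subsheaf $L(-D)\cong\det Q$, and $Q$ is the quotient of $U\otimes\cO$ by the saturation of the image of $L^{-1}$. Conversely, this recipe produces a quotient of excess one from any $U^\vee$ of dimension at least two, and it is compatible with inclusions.
\end{proof}

\section{Existence of semistable systems}

In this section we prove Theorem~\ref{thm-bundles} and the semistable part of Theorem~\ref{thm-systems}. We fix $n\ge1$, $d\in\mathbb Z$ and $\alpha\ge0$, and write
\[
\nu:=\frac{d+\alpha}{n}
\]
for the slope of a system of type $(n,d,n+1)$.

\begin{Thm}\label{thm-semistable}
A semistable system of type $(n,d,n+1)$ exists if and only if $\nu\ge\delta_n(\alpha)$. If moreover $\nu\ne\delta_a(\alpha)$ for all $a<n$, then a stable system of this type exists.
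\end{Thm}

\subsection{The necessary condition}

\begin{Lem}\label{lem-necessary}
Every system $(E,V)$ of type $(n,d,n+1)$ has a nonzero subsystem $(F,U)$ such that $U$ generates $F$ and $H^0(F^\vee)=0$. If $(E,V)$ is semistable, then $\nu\ge\delta_n(\alpha)$. If it is stable and $\nu=\delta_n(\alpha)$, then it is the dual span of a line bundle computing $d_n$.
\end{Lem}

\begin{proof}
Let $E'\subset E$ be the subsheaf generated by $V$. A nonzero map $E'\to\cO$ sends some element of $V$ to $1$, and is split by that element. Splitting off trivial summands in this way gives
\[
(E',V)=(\cO^{\oplus s},\C^s)\oplus(F,U),
\]
where $U$ generates $F$ and $H^0(F^\vee)=0$. Since $\dim V>\rk E'$, the rank $a$ of $F$ is positive.

If $(E,V)$ is semistable, Lemma~\ref{lem-det} and (S1) give
\[
\delta_n(\alpha)\le\lambda_a\le\nu(F,U)\le\nu .
\]
If it is stable and $\nu=\delta_n(\alpha)$, these are all equalities. Then $(F,U)=(E,V)$ and $d=d_n$, and the last assertion follows from Lemma~\ref{lem-det}.
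\end{proof}

\subsection{Controlling the tangent space}
The next two lemmas bound the tangent spaces to the Quot schemes which occur below. The first is a form of the classical lemma of Hopf, together with its equality case.

\begin{Lem}\label{lem-hopf}
Let $F$ be a nonzero generated bundle with $H^0(F^\vee)=0$. Then
\[
h^0(F)\le\deg F .
\]
If equality holds, then $C$ is hyperelliptic and $\mu(F)=2$.
\end{Lem}

\begin{proof}
Put $r=\rk F$ and $e=\deg F$. By Lemma~\ref{lem-det}, $F$ underlies the dual span of a pair $(L,H)$ with $\deg L=e$ and $\dim H=r+1$. In the cohomology sequence of \eqref{eq-dual}, the map $H^1(L^{-1})\to W\otimes H^1(\cO)$ is Serre dual to the multiplication map
\[
\phi\colon H\otimes H^0(\omega_C)\longrightarrow H^0(L\otimes\omega_C).
\]
Since $h^1(L^{-1})=e+g-1$, we obtain
\[
h^0(F)=e+r+g-\rk\phi .
\]
For $p\in C$, let $A_p$ and $B_p$ be the sets of vanishing orders at $p$ of the nonzero elements of $H$ and of $H^0(\omega_C)$. They have $r+1$ and $g$ elements, so
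\[
\rk\phi\ge|A_p+B_p|\ge r+g .
\]
This proves the inequality.

Suppose that equality holds. Then $|A_p+B_p|=|A_p|+|B_p|-1$ for every $p$. Both sets have at least two elements, so they are arithmetic progressions with the same difference $c_p\ge1$. Both start at $0$, since neither series has base points. By the Pl\"ucker formula, a $g^r_e$ has total ramification $(r+1)(e+r(g-1))$; see \cite[Chapter~I, Exercises~C]{ACGH}. For our two series this reads
\[
\binom g2\sum_p(c_p-1)=g(g^2-1),\qquad
\binom{r+1}2\sum_p(c_p-1)=(r+1)\bigl(e+r(g-1)\bigr).
\]
The first equation gives $\sum_p(c_p-1)=2g+2$, and the second then gives $e=2r$. At a point with $c_p>1$, no differential vanishes to order exactly one. Hence $h^0(\cO(2p))=2$, and $C$ is hyperelliptic.
\end{proof}

\begin{Lem}\label{lem-tangent}
Let $S$ be a nonzero subsheaf of a trivial bundle, and let $P$ be a nonzero generated bundle with $H^0(P^\vee)=0$. Then
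\[
\dim\Hom(S,P)\le\deg(S^\vee\otimes P).
\]
If equality holds, then $C$ is hyperelliptic and $\mu(P)=2$.
\end{Lem}

\begin{proof}
Dualize an inclusion $S\subset\cO^{\oplus m}$, and let $F\subset S^\vee$ be the image. It is generated, and has finite colength $c$. The bundle $F\otimes P$ is a quotient of $P^{\oplus m}$, so it is generated and its dual has no sections. By Lemma~\ref{lem-hopf},
\[
h^0(S^\vee\otimes P)\le h^0(F\otimes P)+c\rk P\le\deg(F\otimes P)+c\rk P=\deg(S^\vee\otimes P).
\]

Suppose that equality holds. Then $C$ is hyperelliptic and $\mu(F)+\mu(P)=2$. By Lemma~\ref{lem-det} and \eqref{eq-da}, a generated bundle whose dual has no sections has slope greater than one. Hence $H^0(F^\vee)\ne0$, so $F$ has a trivial summand and $P$ is a summand of $F\otimes P$. The inequality of Lemma~\ref{lem-hopf} holds for each summand of $F\otimes P$, and so it is an equality for $P$. Thus $\mu(P)=2$.
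\end{proof}

\subsection{General elementary transformations}
Let $E_0$ be a bundle of rank $n$, and let $\PP(E_0)$ be the variety of lines in its fibres. It has dimension $n$. Points $\xi_1,\dots,\xi_N\in\PP(E_0)$ lying over distinct points $x_1,\dots,x_N\in C$ define an elementary transformation
\[
0\longrightarrow E_0\longrightarrow E\longrightarrow\bigoplus_{i=1}^N\C_{x_i}\longrightarrow0,
\]
in which $\xi_i$ is the kernel of $E_0|_{x_i}\to E|_{x_i}$. We call the $\xi_i$ the \emph{centres}. If $S\subset E$ is a subbundle, then $S_0=S\cap E_0$ is a subbundle of $E_0$, and
\begin{equation}\label{eq-degree}
\deg S=\deg S_0+t,\qquad t=\#\{i:\xi_i\in\PP(S_0)\}.
\end{equation}

\begin{Lem}\label{lem-incidence}
Let $Z$ be a constructible subset of a Quot scheme of $E_0$, parametrizing subbundles of corank $q$ and of a fixed degree. For general centres, if some member of $Z$ passes through $t$ of them, then $tq\le\dim Z$.
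\end{Lem}

\begin{proof}
The tuples $(S_0,\xi_1,\dots,\xi_t)$ with $S_0\in Z$ and $\xi_i\in\PP(S_0)$ form a set of dimension at most $\dim Z+t(n-q)$. If $tq>\dim Z$, this is less than $tn$, so the set does not dominate $\PP(E_0)^t$. It remains to apply this to each subset of the centres.
\end{proof}

The following proposition is the main step of the proof.

\begin{Prop}\label{prop-key}
Let $G$ be a generated bundle with $H^0(G^\vee)=0$, possibly zero. Let $E$ be the elementary transformation of $E_0=G\oplus\cO^{\oplus m}$ at $N$ general centres. Then every nonzero proper subbundle $S\subset E$ with $S\cap G=0$ and $\mu(S)>1$ satisfies
\[
\mu(S)\le\mu(E).
\]
If equality holds, then $C$ is hyperelliptic and $\mu(E)=2$.
\end{Prop}

\begin{proof}
We may assume $m>0$. Put
\[
S_0=S\cap E_0,\qquad P=E_0/S_0,\qquad s=\rk S,\qquad q=\rk P .
\]
The projection $S_0\to\cO^{\oplus m}$ is injective, so $\deg S_0=-e$ with $e\ge0$. Let $t$ be as in \eqref{eq-degree}. The hypothesis $\mu(S)>1$ says that
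\begin{equation}\label{eq-t}
s+e<t\le N .
\end{equation}
In particular, only finitely many triples $(s,e,t)$ occur.

\medskip
\noindent\emph{Step 1. We have $H^0(P^\vee)=0$.} The centres project to $N$ general lines in $\C^m$. Let $\Lambda\subset\C^m$ be the span of the $t$ lines which come from centres on $\PP(S_0)$. A linear form in the kernel of the restriction map
\[
\rho\colon(\C^m)^\vee=H^0(E_0^\vee)\longrightarrow H^0(S_0^\vee)
\]
vanishes on $\Lambda$, so $\rk\rho\ge\dim\Lambda=\min\{t,m\}$. On the other hand, $S_0^\vee$ is generically generated. It therefore contains $\cO^{\oplus s}$ with colength $e$, and \eqref{eq-t} gives
\[
\rk\rho\le h^0(S_0^\vee)\le s+e<t .
\]
Hence $\rk\rho=m$, and $H^0(P^\vee)=\ker\rho=0$.

\medskip
\noindent\emph{Step 2. Dimension count.} The tangent space to the Quot scheme at $S_0$ is $\Hom(S_0,P)$. Thus the subbundles of rank $s$ and degree $-e$ for which this space has dimension less than $tq$ form a family of dimension less than $tq$. By Lemma~\ref{lem-incidence}, none of them passes through $t$ centres. The bundle $P$ is generated, so Step~1 and Lemma~\ref{lem-tangent} give
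\[
tq\le\dim\Hom(S_0,P)\le s\deg P+qe .
\]
Since $\deg S=t-e$, this says that $\mu(S)\le\mu(P)$. As $P$ is a subsheaf of full rank of $E/S$, we conclude that
\[
\mu(S)\le\mu(P)\le\mu(E/S).
\]
Hence $\mu(S)\le\mu(E)$. If $\mu(S)=\mu(E)$, then $\mu(P)=\mu(E)$ and equality holds in Lemma~\ref{lem-tangent}. This proves the last assertion.
\end{proof}

Taking $G=0$, we obtain the following known fact.

\begin{Cor}\label{cor-trivial}
If $N>m>0$, then the elementary transformation $B$ of $\cO^{\oplus m}$ at $N$ general centres is a semistable bundle. The system $(B,\C^m)$ is semistable of slope $N/m$ for every $\alpha\ge0$.
\end{Cor}

\begin{proof}
A destabilizing subbundle would have slope greater than $N/m>1$, which Proposition~\ref{prop-key} excludes. The second assertion follows because $(B,\C^m)$ has excess zero and its subsystems have excess at most zero.
\end{proof}

\subsection{The construction}\label{sec-construction}
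Assume that $\nu>\delta_n(\alpha)$; in particular $\nu>1$. Let $b\le n$ be the least positive integer with $\lambda_b<\nu$, so that
\begin{equation}\label{eq-minimal}
\lambda_a\ge\nu\qquad\text{for all }a<b .
\end{equation}
Choose any line bundle $L$ computing $d_b$, and let $(G,W)$ be its dual span. Put
\begin{equation}\label{eq-N}
m=n-b,\qquad \varepsilon=b(\nu-\lambda_b)>0,\qquad N=d-d_b=m\nu+\varepsilon .
\end{equation}
Let $E$ be the elementary transformation of $E_0=G\oplus\cO^{\oplus m}$ at $N$ general centres, and let $V=W\oplus\C^m$. Then $T=(E,V)$ has type $(n,d,n+1)$.

\begin{Prop}\label{prop-quotients}
Let $(Q,U)$ be a stable quotient of $T$ of rank less than $n$, with $\nu(Q,U)\le\nu$. Then $\nu(Q,U)=\nu$, and one of the following holds.
\begin{enumerate}
\item[(a)] The map $G\to Q$ is surjective, the rank $a$ of $Q$ is less than $b$, and $\lambda_a=\delta_a(\alpha)=\nu$. If $\alpha>0$, then $(Q,U)$ is a quotient of $(G,W)$.
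\item[(b)] The curve is hyperelliptic, $\alpha=0$ and $\nu=2=\delta_1$.
\end{enumerate}
In particular, $T$ is semistable.
\end{Prop}

\begin{proof}
Write $Q=E/S$. We distinguish three cases, according to the map $G\to Q$.

\medskip
\noindent\textbf{The map is zero.} Then $m>0$, so no centre lies on $\PP(G)$. Hence $G$ is a subbundle of $E$, and $E/G$ is an elementary transformation of $\cO^{\oplus m}$ at $N$ general centres. By \eqref{eq-N} and Corollary~\ref{cor-trivial}, it is semistable of slope $N/m>\nu$. Since $U$ generically generates $Q$, the excess of $(Q,U)$ is nonnegative. Therefore
\[
\nu(Q,U)\ge\mu(Q)\ge N/m>\nu ,
\]
a contradiction.

\medskip
\noindent\textbf{The map is injective.} Then $S\cap G=0$. The injection $S\cap E_0\to\cO^{\oplus m}$ takes $V\cap H^0(S)$ to a space of constant sections, so $\ex(T_S)\le0$. From $\nu(Q,U)\le\nu$ we obtain
\[
\mu(S)\ge\nu(T_S)\ge\nu=\mu(E)+\frac\alpha n .
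\]
Since $\nu>1$, Proposition~\ref{prop-key} applies and gives $\mu(S)\le\mu(E)$. Thus $\alpha=0$ and all the inequalities are equalities. The last assertion of that proposition now gives~(b).

\medskip
\noindent\textbf{The map has rank $a$ with $0<a<b$.} Let $(G',W')\subset(Q,U)$ be the image of $(G,W)$. By \eqref{eq-minimal}, Lemma~\ref{lem-det} and (S1),
\[
\nu\le\delta_a(\alpha)\le\lambda_a\le\nu(G',W')\le\nu(Q,U)\le\nu .
\]
All of these are equalities. By (S1) again, $G'=Q$, and $W'=U$ if $\alpha>0$. This gives~(a).

\medskip
The semistability of $T$ follows from (S2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-semistable} and~\ref{thm-bundles}]
Necessity is Lemma~\ref{lem-necessary}. If $\nu>\delta_n(\alpha)$, the system $T$ constructed above is semistable by Proposition~\ref{prop-quotients}. If it is not stable, then (S2) and the same proposition show that $\nu=\delta_a(\alpha)$ for some $a<n$.

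It remains to treat the case $\nu=\delta_n(\alpha)$. Let $a\le n$ be the least integer with $\lambda_a=\nu$, and let $(G,W)$ be the dual span of a line bundle computing $d_a$. It has slope $\nu$. By Lemma~\ref{lem-det}, a quotient of rank $c<a$ has slope at least $\lambda_c>\nu$, so $(G,W)$ is stable. If $a=n$, it is the required system. If $a<n$, then $\nu=\delta_a(\alpha)$, and only semistability is asserted. In this case $d-d_a=(n-a)\nu$. Corollary~\ref{cor-trivial} gives a semistable system of type $(n-a,d-d_a,n-a)$ and slope $\nu$. Its direct sum with $(G,W)$ is semistable of type $(n,d,n+1)$.

This proves Theorem~\ref{thm-semistable}, and Theorem~\ref{thm-bundles} is the case $\alpha=0$.
\end{proof}

\begin{Rem}\label{rem-slope-two}
The restriction on the slope in the last sentence of Theorem~\ref{thm-bundles} cannot be dropped. Take $n>g$ and $d=2n$, so that $d/n=\delta_{g-1}>\delta_n$ on every curve. By \cite{Mercat2}, a stable bundle of rank $n$ and degree $2n$ with $n+1$ sections then exists if and only if $C$ is not hyperelliptic.
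\end{Rem}

\section{Stability for positive \texorpdfstring{$\alpha$}{alpha}}

In this section we assume $\alpha>0$ and $n\ge2$. We examine the values $\nu=\delta_a(\alpha)$ left aside by Theorem~\ref{thm-semistable}, beginning with the boundary of the range of existence.

\begin{Prop}\label{prop-boundary}
Suppose that $\nu=\delta_n(\alpha)$. A stable system of type $(n,d,n+1)$ exists if and only if $d=d_n$ and there is a line bundle $L$ computing $d_n$ with the following property: for no $a<n$ with $\lambda_a=\nu$ is there an effective divisor $D$ such that $L(-D)$ computes $d_a$.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem-necessary}, a stable system is the dual span of a line bundle $L$ computing $d_n$. Consider such a dual span, with $d=d_n$. By Lemma~\ref{lem-det}, a quotient of rank $a<n$ has slope at least $\lambda_a\ge\nu$. Its slope equals $\nu$ exactly when $\lambda_a=\nu$ and its type is $(a,d_a,a+1)$. By Lemma~\ref{lem-subseries}, a quotient of this type exists exactly when some $L(-D)$ computes $d_a$.
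\end{proof}

From now on assume $\nu>\delta_n(\alpha)$, and keep the notation of Section~\ref{sec-construction}. For $a<b$, let $\cQ_a$ be the set of stable quotients of $(G,W)$ of rank $a$ and slope $\nu$. By \eqref{eq-minimal} and Lemma~\ref{lem-det}, its members have type $(a,d_a,a+1)$. They form a constructible subset of a Quot scheme of $G$.

\begin{Lem}\label{lem-few}
We have $\dim\cQ_a\le1$. If $\cQ_a$ has more than one element, then $b\le2a$.
\end{Lem}

\begin{proof}
Let $T_1,T_2\in\cQ_a$ be distinct, and let $T'$ be the image of $(G,W)$ in $T_1\oplus T_2$. We claim that $T'$ has rank $b$.

Suppose that its rank is smaller. Then $\nu(T')\ge\nu$ by \eqref{eq-minimal} and Lemma~\ref{lem-det}, while $\nu(T')\le\nu$ because $T_1\oplus T_2$ is semistable. So $T'$ is semistable of slope $\nu$, and the equality case of Lemma~\ref{lem-det} gives $\ex(T')=1$. Since $T_1\oplus T_2$ has excess two, $T'$ is a proper subobject of it in the abelian category of (S3). Hence $T'$ is simple, and it maps isomorphically onto both $T_1$ and $T_2$. Then $T_1$ and $T_2$ are the same quotient of $(G,W)$, a contradiction. This proves the claim, and with it the inequality $b\le2a$.

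By Lemma~\ref{lem-subseries}, $T_i$ corresponds to the subspace $H^0(L(-D_i))\subset H^0(L)$ for an effective divisor $D_i$ of degree $d_b-d_a>0$. Suppose that $D_1$ and $D_2$ have a common point $p$. Then both quotients factor through the one corresponding to $H^0(L(-p))$, which has rank $b-1$. This contradicts the claim. Thus distinct members of $\cQ_a$ have disjoint nonzero divisors. The set of pairs consisting of a member of $\cQ_a$ and a point of its divisor surjects onto $\cQ_a$ and injects into $C$. Hence $\dim\cQ_a\le1$.
\end{proof}

\begin{Prop}\label{prop-stable}
The system $T$ of Section~\ref{sec-construction} is stable, unless all of the following hold:
\[
d=nd_1+1,\qquad \alpha=\frac1{n-1},\qquad b=2,\qquad \dim\cQ_1=1,
\]
and $n=2$ or $C$ is hyperelliptic.
\end{Prop}

\begin{proof}
Suppose that $T$ is not stable. By (S2) and Proposition~\ref{prop-quotients}, it has a quotient $(Q,U)$ whose restriction to $(G,W)$ belongs to $\cQ_a$, for some $a<b$ with $\lambda_a=\nu$. The map $E_0\to Q$ is then surjective. By \eqref{eq-degree}, its kernel passes through all $N$ centres.

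This kernel is determined by a member of $\cQ_a$ together with a linear map $\C^m\to U$. It therefore lies in a family of dimension at most $\dim\cQ_a+m(a+1)$, which does not depend on the centres. Lemmas~\ref{lem-incidence} and~\ref{lem-few} give
\[
Na-m(a+1)\le\dim\cQ_a\le1 .
\]
On the other hand, \eqref{eq-N}, \eqref{eq-da} and the equality $a\nu=d_a+\alpha$ give
\begin{equation}\label{eq-count}
Na-m(a+1)=a\varepsilon+m(d_a-a-1+\alpha)>0 .
\end{equation}
The left-hand side is an integer, so it equals $1$, and $\dim\cQ_a=1$.

If $m=0$, then $Na=1$, so $a=1$. If $m>0$, then \eqref{eq-count} forces $d_a-a-1<1$. By \eqref{eq-da}, this means that $a=1$ and $C$ is hyperelliptic. In both cases $N=2m+1$, and Lemma~\ref{lem-few} gives $b=2$. Since $\nu=d_1+\alpha$, we have
\[
d_2+2m+1=d=nd_1+(n-1)\alpha .
\]
If $m=0$, then $n=2$ and $\alpha=d_2+1-2d_1$. This is a positive integer and $d_2\le2d_1$, so $\alpha=1$. If $m>0$, then $d_1=2$ and $d_2=4$, so $d=2n+1$ and $\alpha=1/(n-1)$.
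\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-systems}]
For $a<n$, we have
\[
\nu-\lambda_a=\frac{n-a}{na}\Bigl(\frac{ad-nd_a}{n-a}-\alpha\Bigr),
\]
while $\nu-\lambda_n=(d-d_n)/n$. Hence $\nu\ge\delta_n(\alpha)$ if and only if $d\ge d_n$ or $\alpha\le\alpha_*$. The assertions on semistable systems now follow from Theorem~\ref{thm-semistable}.

Likewise, $\nu>\delta_n(\alpha)$ if and only if $d>d_n$ or $\alpha<\alpha_*$. In that case Proposition~\ref{prop-stable} gives a stable system, outside case~(ii). Since $d_n\le nd_1$, case~(ii) arises only when $d>d_n$.

If $d=d_n$ and $\alpha>\alpha_*$, then $\nu=\lambda_n<\delta_{n-1}(\alpha)$, and a stable system exists by Theorem~\ref{thm-semistable}. Finally, if $d<d_n$ and $\alpha=\alpha_*$, then there is no stable system by Proposition~\ref{prop-boundary}.
\end{proof}

\begin{Rem}\label{rem-exception}
Both outcomes occur in case~(ii). If $g=2$, choose $L\not\cong\omega_C^{2}$ of degree $d_2=4$ in the construction. The linear system $|L\otimes\omega_C^{-1}|$ is a single point, and so is $\cQ_1$. Hence $T$ is stable.

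Now let $C$ be hyperelliptic of genus $g\ge4$, with pencil $A$, and take $(n,d,\alpha)=(2,5,1)$. Then $\nu=\lambda_1=3$. Suppose that $(E,V)$ is stable. The subsystem $(F,U)$ of Lemma~\ref{lem-necessary} cannot have rank one. So $U=V$, and $F$ is the dual span of a base point free net of degree at most five. Such a net is special, hence equal to $|A^2|$, and so $F\cong A\oplus A$. Since $E/F$ has length one, $E$ contains $A(p)$ for some point $p$ and some direct summand $A\subset F$. The subspace $V\subset H^0(F)$ is a hyperplane, so it meets $H^0(A)$ nontrivially. This gives a subsystem of rank one and slope at least $3$, a contradiction.
\end{Rem}

We close with the application to plane curves.

\begin{proof}[Proof of Corollary~\ref{cor-plane}]
By Noether's theorem (see \cite{Hartshorne} and \cite{LM}), if $a<g$ and $a=\frac{u(u+3)}2-v$ with $0\le v\le u$, then $d_a=ue-v$. For fixed $u$, the ratio $d_a/a$ is greater than one, so it increases with $v$. Its least value is $2e/(u+3)$, attained at $v=0$.

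Since $n\ge3$, we have $j\ge2$. The indices $a$ with $u<j$ contribute the minimum $2e/(j+2)$. The indices $a\le n$ with $u=j$ contribute the minimum $d_n/n=(je-i)/n$. Hence
\[
n\delta_n=\min\Bigl\{je-i,\ \frac{2en}{j+2}\Bigr\},
\]
and the result follows from Theorem~\ref{thm-bundles}.
\end{proof}

\end{document}
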